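# Exact nonlinear threshold of absolute instability in diffusive systems with shifted feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider diffusive systems with a saturable feedback that is displaced in space. Their convective and absolute thresholds have been determined only for infinitesimal perturbations. We prove that these thresholds, given here in closed form, hold for the full nonlinear equation and for localised perturbations of any size, and that the upstream front moves exactly at the linear velocity. The result covers positive feedback at every shift, and negative, pattern forming feedback at all shifts above 3.03 diffusion lengths. For smaller shifts we bracket the absolute threshold.

---

A misaligned feedback loop couples each point of a nonlinear medium to a displaced point, and can make a uniform state unstable to travelling stripes [1]. Papoff and Zambrini showed that this coupling opens a wide window of convective instability, in which perturbations grow but are carried away [2]. They located the end of the window by selecting finitely many of the infinitely many saddles of the dispersion relation. Their later work extended this analysis and reported that only the saddle nearest to the imaginary axis matters [3].

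These results are linear, and were compared with the nonlinear dynamics by simulation. However, even a tiny perturbation saturates in the convective window, and a saturated front can move upstream before the linear absolute threshold is reached [4,5]. For positive feedback this can be excluded by comparison arguments, as in the theory of spreading speeds [6]. For negative feedback there is no comparison principle. The energy method that bounds the front velocity in the Swift–Hohenberg equation [7] does not apply directly either, because the nonlinear term acts at a displaced point and its contribution has no sign. General theorems on front selection start from a front with known spectral properties and treat suitable open sets of data [8].

In this Letter we determine the nonlinear thresholds. We construct a Lyapunov functional of the type used in Popov's stability criterion [9], and show that it loses nothing with respect to the linear theory. The closest precedent known to us is the sharp Popov analysis of a thermostat on a bounded interval by Guidotti and Merino [10]; criteria with an exponential weight in time are discussed in [11]. We then show by complex analysis that no nonzero localised perturbation spreads more slowly than the linear prediction.

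We take the model of [2] with linear damping,
$$\partial_t\phi=\partial_x^2\phi+\xi\phi+f_2(\phi(x+\Delta x,t)),\qquad \xi<0,\quad \Delta x>0 .$$
Measuring length in units of $\Delta x$ and time in units of $\Delta x^2$ gives
$$\partial_t\phi=\partial_x^2\phi-\gamma\phi+F(\phi(x+1,t)),\tag{1}$$
with $\gamma=|\xi|\Delta x^2$ and $F=\Delta x^2f_2$. Let $\chi'=F'(0)\ne0$. We assume that $F$ is bounded and Lipschitz, and that its gain never exceeds the linear one:
$$0\le \frac{F(\phi)}{\chi'\phi}\le1,\qquad |F(\phi)-\chi'\phi|\le K\phi^2 .\tag{2}$$
A *perturbation* is a compactly supported initial condition $\phi_{\rm in}\in H^1(\mathbb R)$, of any sign and size. The solution is bounded by $U=\max(\sup|\phi_{\rm in}|,\sup|F|/\gamma)$. Positivity of the heat kernel and Gronwall's inequality give, for every real $\kappa$,
$$\sup_x e^{\kappa x}|\phi|\le e^{(\kappa^2-\gamma+|\chi'|e^{-\kappa})t}\sup_x e^{\kappa x}|\phi_{\rm in}| .\tag{3}$$

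The dispersion relation is $w(q)=q^2-\gamma+\chi'e^q$. Put $q=-\kappa+ik$ and $B=|\chi'|e^{-\kappa}$. At fixed $\kappa$, ${\rm Re}\,w$ is largest at $k=\pm b$. Here $b=0$ if $\chi'>0$ or $B\le2$; otherwise $b\in(0,\pi)$ solves $2b=B\sin b$. With $2a=\chi'e^{-\kappa}\cos b$, the maximum is
$$M(\kappa)=\kappa^2-\gamma+m,\qquad m=2a-b^2 .$$
Note that $a\ge-1$, and that $a=-b\cot b$ increases with $B$ when $b>0$. It follows that $c=M'(\kappa)=2(\kappa-a)$ is strictly increasing in $\kappa$.

The points $-\kappa\pm ib$ are saddles of $w+cq$. Thus a vertical line is an integration contour for the Green function on which no other saddle contributes, which explains the observation in [3]. The number $W=a+ib$ satisfies $We^W=\frac12\chi'e^{-c/2}$ and lies on the principal branch $W_0$ of the Lambert function [12]. The linear growth rate at velocity $c$ is therefore
$$M-c\kappa={\rm Re}(W^2+2W)-\gamma-\frac{c^2}{4},\qquad W=W_0\!\left(\tfrac12\chi'e^{-c/2}\right).\tag{4}$$

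The state $\phi=0$ is linearly unstable when $M(0)>0$. In that case $M(\kappa)/\kappa$ has a unique minimum $c_*$ on $\kappa>0$, at some $\kappa_*$, and increases strictly beyond it. The velocity $c_*$ of the upstream (right) edge is the largest zero of (4). At $\kappa_*$ we have $a^2+m=\gamma+c_*^2/4>0$, so $a>0$ and $c_*$ increases with $|\chi'|$. The convective threshold $M(0)=0$ and the absolute threshold $c_*=0$ are
$$\begin{array}{lll}
\chi'>0:&\chi'_c=\gamma; &\chi'_a=2ae^a,\quad \gamma=a^2+2a;\\[3pt]
\chi'<0:&\chi'_c=-\dfrac{2b}{\sin b},\quad\gamma=2a-b^2;\quad&\chi'_a=-\dfrac{2b\,e^a}{\sin b},\quad\gamma=a^2+2a-b^2 .
\end{array}\tag{5}$$
Here $a>0$, and in the second line $a=-b\cot b$ with $\pi/2<b<\pi$.

For $\chi'<0$, $m$ is a convex function of $B$ that is negative for small $B>0$. It changes sign once, where $b\tan b=-2$. This point has
$$b_0\simeq2.459,\quad a_0=b_0^2/2\simeq3.023,\quad B_0\simeq7.793,\quad\gamma_0\equiv a_0^2\simeq9.14 .$$
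At $\kappa_*$, the condition $m\ge0$ is equivalent to $\gamma+c_*^2/4\ge\gamma_0$.

We prove the following statements about the nonlinear equation (1).

**(i)** *If $M(0)<0$, every perturbation decays exponentially, uniformly in $x$.*

**(ii)** *Let $M(0)>0$. If $\chi'>0$, or if $\chi'<0$ and $\gamma+c_*^2/4\ge\gamma_0$, then*
$$|\phi(x,t)|\le C_0\|e^{\kappa_*x}\phi_{\rm in}\|_{H^1}\,e^{-\kappa_*(x-c_*t)},\tag{6}$$
*with $C_0$ independent of the perturbation. In the remaining case no such $C_0$ exists.*

**(iii)** *Let $\chi'<0$ and $\gamma<\gamma_0$, and let $F(\phi)/(\chi'\phi)$ be non-increasing as $\phi$ moves away from $0$. If $|\chi'|<B_0e^{\sqrt\gamma}$, every perturbation decays exponentially on each half-line $x\ge x_0$.*

**(iv)** *Let $M(0)>0$. There is $\epsilon_0>0$, depending only on the equation, such that every nonzero perturbation satisfies*
$$\limsup_{t\to\infty}\ \sup_{x\ge ct}|\phi(x,t)|\ge\epsilon_0\qquad\text{for all }c<c_* .$$

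For $\chi'>0$, statements (i) and (ii) follow from (3), so let $\chi'<0$. Fix $\kappa$ and a number $B=2r\ge|\chi'|e^{-\kappa}$ whose associated $a$ is positive. The quantities $a,b,m$ now refer to this $B$, so that $a=-r\cos b$ and $b=r\sin b$. Set
$$c=2(\kappa-a),\qquad\sigma=\kappa^2-\gamma+m,\qquad s=\sigma-c\kappa ,$$
and let $g=-F/(Be^\kappa)$ and $G(\phi)=\int_0^\phi g$. We regard
$$v=e^{\kappa x-\sigma t}\phi,\qquad p=e^{\kappa x-\sigma t}g(\phi)$$
as functions of $y=x-ct$ and $t$. By (2), $p(v-p)\ge0$ and $0\le2G\le\phi^2$. The unitary Fourier transforms in $y$ obey
$$\partial_t\tilde v=-(A+2iak)\tilde v-2re^{ik}\tilde p,\qquad A=k^2+m.\tag{7}$$

Our functional is
$$V=\frac1{4r}\int|Z|\,|\tilde v|^2dk+\frac1{2a}\int e^{2\kappa y-2st}G(\phi)\,dy,\qquad Z=1+a-\frac A{2a}-ik .\tag{8}$$
Since $|Z|^2=r^2+(k^2-b^2)^2/4a^2$, it is equivalent to $\|v\|_{H^1}^2$. Parabolic regularity makes $\partial_tv$ and $\partial_y^2v$ square integrable over finite time intervals, so $V$ may be differentiated. The second integral in (8) has derivative
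$$\int p\,\partial_tv\,dy-s\int e^{2\kappa y-2st}(2G-\phi g)\,dy .$$
Suppose that $s=0$, or that $s>0$ and $2G\ge\phi g$. Then (7) gives
$$\dot V\le-(1+a)\int p(v-p)\,dy-\int Q\,dk,\tag{9}$$
where
$$Q=\frac{|Z|A}{2r}|\tilde v|^2+r\Theta|\tilde p|^2+{\rm Re}\big[(|Z|e^{-ik}-Z)\,\tilde v\tilde p^*\big],\qquad\Theta=\frac{1+a}r+\frac{\cos k}a .$$

Assume now that $m\ge0$. Then $3<a<r\le a+1$ and $\Theta>2/3$. Minimising over $\tilde p$ gives $Q\ge|Z|D|\tilde v|^2/(2r\Theta)$, with
$$D=\frac{1+a}rA+\Big(1+a+\frac A{2a}\Big)\cos k+k\sin k-|Z| .\tag{10}$$

The key fact is that *$D\ge0$ for all $k$ whenever $m\ge0$*. To prove it, take $k\ge0$, use $z=k^2$ as the variable, and write $h(z)=\cos\sqrt z$ and $E(z)=|Z|$. Substitution, using $k\sin k=-2zh'$ and $4zh''+2h'+h=0$, gives
$$D(b^2)=D'(b^2)=0,\qquad D(0)=m\Big(\frac{1+a}r+\frac1a\Big)\ge0,\tag{11}$$
$$D''=\Big(a+\frac A{2a}\Big)h''+\Big(\frac12+\frac1a\Big)h'-E'',\qquad E''=\frac{r^2}{4a^2E^3}\le\frac1{4a^2r}.$$

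For $k\le\pi$ we have
$$h''=\frac18\int_0^1(1-\tau^2)\cos k\tau\,d\tau\ge\frac1{4\pi^2},\qquad |h'''|=\frac1{64}\Big|\int_0^1(1-\tau^2)^2\cos k\tau\,d\tau\Big|\le\frac1{120},$$
and $|E'''|\le3\pi^2/(16a^4r^3)$. Hence
$$\Big|\Big(\frac{E''}{h''}\Big)'\Big|\le\frac{3\pi^4}{4a^4r^3}+\frac{\pi^4}{30a^2r}<\frac1{2a}=\Big(\frac A{2a}\Big)' .$$
The product formula for the sine gives $-h''/h'=\sum_{n\ge1}(n^2\pi^2-z)^{-1}$, so $h'/h''$ is increasing. Therefore $D''/h''$ is strictly increasing on this range.

For $\pi\le k\le4\pi/3$, both $h'=-\sin k/(2k)$ and $h''=(\sin k-k\cos k)/(4k^3)$ are non-negative. Thus
$$D''\ge3h''+\frac{h'}2-\frac1{108}\ge\frac{3|\cos k|}{4k^2}-\frac1{108}>0 .$$

So on $0\le z\le16\pi^2/9$ the function $D$ is strictly concave on an initial interval, possibly empty, and convex afterwards. The double zero $b^2$ lies in the convex part, since otherwise $D(0)<0$. Hence $D\ge0$ on the convex part. On the concave part $D\ge0$ because this holds at both ends.

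For $k\ge4\pi/3$, put $d=k^2-b^2$ and $X=2+a+d/2a\ge5$. The trigonometric terms in (10) add up to at least $-\sqrt{X^2+k^2}\ge-X-k^2/10$. Also $E\le a+1+d/2a$, $A=2a+d$ and $r\le a+1$. Therefore
$$D\ge\tfrac23d-3-\tfrac1{10}k^2\ge\tfrac{17}{30}k^2-3-\tfrac23\pi^2>0 .$$
This proves that $D\ge0$. By (9), $V$ is non-increasing, and so $\sup|v|$ is bounded by a constant times $\|v(0)\|_{H^1}$.

Statements (i)–(iii) now follow from three choices of parameters.

For (ii), take $\kappa=\kappa_*$ and $B=|\chi'|e^{-\kappa_*}$. Then $c=c_*$ and $s=0$, and the bound on $v$ is (6). If instead $m<0$, use the data $\lambda\phi_{\rm in}$ with $\phi_{\rm in}\ge0$ nonzero, and let $\lambda\to\infty$. Since $F$ is bounded, $\phi/\lambda$ tends to the solution without feedback. For that solution $\sup|v|$ grows like $t^{-1/2}e^{-mt}$, so no $C_0$ exists.

For (iii), the hypothesis implies $2G\ge\phi g$. Take $B=B_0$ and $\kappa$ slightly below $\sqrt\gamma$. Then $\sigma=\kappa^2-\gamma<0$ and $s=\sigma+2\kappa(a_0-\kappa)>0$, and we obtain $|\phi|\le Ce^{\sigma t-\kappa x}$.

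For (i), choose $B\ge\max(B_0,|\chi'|)$ with $\gamma-1<m<\gamma$. Take $\kappa=0$ and $c=-2a$, and replace $\sigma$ and $s$ by zero. Then (7)–(10) hold with $A=k^2+\gamma$. Since $\gamma<2a$, $Z$ does not vanish and $V$ is still equivalent to $\|v\|^2_{H^1}$. By (10), $D$ increases with $A$ at a rate at least $1-1/a$, so $D\ge\frac23(\gamma-m)$. Thus $\dot V\le-{\rm const}\cdot V$ with a positive constant.

We turn to (iv), for either sign of $\chi'$. From now on $y=x-c_*t$. Suppose that a nonzero perturbation satisfies
$$|\phi|\le\epsilon\qquad\text{for }y\ge-\nu t,\ t\ge T,\tag{12}$$
with $\nu>0$. We must bound $\epsilon$ from below. Numbered constants depend only on the equation. The constant $C$ may also depend on the perturbation and on $\epsilon,\nu,T$.

We first show that, if $\epsilon$ is below a fixed small value,
$$|\phi|\le Ce^{-\kappa_*y}.\tag{13}$$
Only the case $\chi'<0$, $m<0$ is not covered by (ii). Use (9) with $\kappa=\kappa_*$ and $B=|\chi'|e^{-\kappa_*}$, and put $u=v-p$. Then
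$$Q=Q_0|\tilde v|^2-{\rm Re}(J\tilde v\tilde u^*)+r\Theta|\tilde u|^2,$$
$$Q_0=\Big(\frac{|Z|}{2r}+\frac1{2a}\Big)(A+2r\cos k),\qquad J=2r\Theta+|Z|e^{-ik}-Z .$$
The function $Q_0$ is positive except for nondegenerate double zeros at $\pm b$, and grows like $k^4$. The function $J$ is smooth, vanishes at $\pm b$ and is $O(k^2)$. So $|J|^2/Q_0$ is bounded, and $Q\ge-C_1|\tilde u|^2$.

Where $|\phi|\le\epsilon$, (2) gives $0\le u/v\le K\epsilon/|\chi'|$, so $(1+a)pu\ge C_1u^2$ for small $\epsilon$. Elsewhere $pu\ge0$ and $|u|\le Ue^{\kappa_*y}$. Hence $\dot V\le Ce^{-2\kappa_*\nu t}$ for $t\ge T$, which proves (13).

Next we show that the leading edge has a nonzero amplitude. Let $N=F(\phi)-\chi'\phi$ and $\hat\phi(q,t)=\int e^{-qy}\phi\,dy$, with ${\rm Re}\,q=-\kappa$. Then
$$\partial_t\hat\phi=\Omega(q)\hat\phi+e^q\hat N,\qquad\Omega=w+c_*q .\tag{14}$$
By (2), a bound $|\phi|\le\eta\min(1,e^{-\kappa'(y-y_0)})$ implies
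$$|\hat N|\le K\eta^2\Big(\frac1\kappa+\frac1{2\kappa'-\kappa}\Big)e^{\kappa y_0},\qquad0<\kappa<2\kappa' .\tag{15}$$

Put $\psi(\kappa)=M(\kappa)/\kappa-c_*$. We claim that $|\phi|\le C_\kappa e^{-\kappa(y-\psi(\kappa)t)}$ for all $\kappa\ge\kappa_*$. At $\kappa_*$ this is (13). If it holds at $\kappa'$, then (15) gives $\hat N=O(e^{\kappa\psi(\kappa')t})$ for $\kappa'<\kappa<2\kappa'$. We have $\psi(\kappa')<\psi(\kappa)$ and $\int|e^{\Omega t}|dk\le C_\kappa(1+t^{-1/2})e^{\kappa\psi(\kappa)t}$. Integrating (14) and inverting the transform, with (3) for $t\le1$, gives the claim at $\kappa$.

On the curve $q(\kappa)=-\kappa+ib(\kappa)$ we have ${\rm Re}\,\Omega=\kappa\psi(\kappa)$. The estimate on $\hat N$ therefore shows that
$$\alpha(q)=\lim_{t\to\infty}e^{-\Omega t}\hat\phi=\hat\phi(q,0)+e^q\int_0^\infty e^{-\Omega t}\hat N\,dt\tag{16}$$
is analytic in a neighbourhood of the part $\kappa>\kappa_*$ of this curve.

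*The function $\alpha$ does not vanish identically there.* Let $R$ be the right end of the support of $\phi_{\rm in}$. For large $\kappa$ we have $b=0$ and $\Omega=\kappa^2-c_*\kappa+O(1)$. Equations (3) and (15) with $\kappa'=2\kappa/3$ give
$$|\hat N|\le C\exp\big[\kappa R+\big(\tfrac23\kappa^2-c_*\kappa+\tfrac32|\chi'|\big)t\big].$$
Because of the factor $e^q$ produced by the shift, the last term in (16) is $O(e^{\kappa(R-1)})$. If $\alpha$ vanished, then $\int_0^1e^{\kappa\tau}\phi_{\rm in}(R-1+\tau)\,d\tau$ would be bounded for $\kappa>0$. This is an entire function of exponential type, bounded also for ${\rm Re}\,\kappa\le0$. By the Phragmén–Lindelöf principle in the two right quadrants it would be bounded everywhere, hence constant, hence zero. This contradicts the definition of $R$.

We now locate the front. Choose a closed strip $\Sigma=\{|\kappa-\kappa_0|\le\ell\}$ inside $\kappa_*/2<\kappa<\kappa_*$ that contains no zero of $\Omega'$. This is possible because $\Omega'$ has finitely many zeros in any vertical strip. Define $Y(t)$ by
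$$\sup_ye^{\kappa_0y}|\phi|=\epsilon\,e^{\kappa_0Y(t)} .$$
By (13) and the boundedness of $\phi$, $\bar Y=\sup Y$ is finite, and $\hat\phi$ is bounded in time for $0<\kappa<\kappa_*$. We claim that
$$\limsup_{t\to\infty}\frac{Y(t)\log t}t=0 .\tag{17}$$

Otherwise, by (15), $|\hat N|\le Ce^{-\theta t/\log(t+2)}$ for some $\theta>0$ and all $q$ near $q(\kappa_*)$. The curve $q(\kappa)$ is real analytic near $\kappa_*$, and ${\rm Re}\,\Omega\ge0$ on it. So (16) defines $\alpha(q(\kappa))$ on both sides of $\kappa_*$. Apply Cauchy's estimate to the integrand on discs in $\kappa$ of radius $\rho n/(n+t)$, with $\rho$ small and fixed. On these discs $|e^{-\Omega t}|\le e^{Cn}$, so for $n\ge2$
$$\Big|\frac{d^n}{d\kappa^n}\alpha(q(\kappa))\Big|\le C^n\int_0^\infty(n+t)^ne^{-\theta t/\log(t+2)}dt\le(Cn\log n)^n .$$
The last step follows on substituting $t=\tau n\log n$.

By the Denjoy–Carleman theorem [13], a function with these derivative bounds vanishes on the whole interval if it vanishes on a subinterval. But $\alpha(q(\kappa))=0$ for $\kappa<\kappa_*$, because there $\hat\phi$ is bounded and ${\rm Re}\,\Omega>0$. So $\alpha$ would vanish just beyond $\kappa_*$ and, by analytic continuation, along the rest of the curve. This contradiction proves (17).

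It remains to show that such a front cannot have small amplitude. Take $t_j\to\infty$ realising (17), and set $\delta=4(\bar Y+1-Y(t_j))/t_j$. Let $t_0$ maximise $Y(t)-\delta|t-t_j|$, and put $Y_0=Y(t_0)$. Then $|t_0-t_j|\le t_j/4$ and
$$Y(t)\le Y_0+\delta|t-t_0|,\qquad -Y_0\le\delta t_0/3+C,\qquad\delta\log t_0\to0\ \ (j\to\infty).$$
For $q\in\Sigma$ and $t\ge T$, (12) and (15) give $|\hat N|\le C_2\epsilon^2e^{\kappa Y(t)}+Ce^{-\kappa\nu t}$. For large $j$ and all $t\ge t_0/2$ it follows that
$$e^{-\kappa Y_0}|\hat N|\le2C_2\epsilon^2e^{\kappa_*\delta|t-t_0|}.$$

Let $\Phi(q)=e^{qY_0}\hat\phi(q,t_0)$ and $\varrho=|{\rm Re}\,\Omega(q)|$, and suppose that $\varrho\ge2\kappa_*\delta$. If ${\rm Re}\,\Omega>0$, integrate (14) backwards from $t=\infty$. If ${\rm Re}\,\Omega<0$, integrate it forwards from $t_0/2$; the initial term is at most $Ce^{-\varrho t_0/3}\le3C/(\varrho t_0)$. In both cases, for large $j$,
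$$|\Phi(q)|\le5C_2\epsilon^2/\varrho\qquad(q\in\Sigma,\ \varrho\ge2\kappa_*\delta).\tag{18}$$

We extend this bound across the neutral curves ${\rm Re}\,\Omega=0$ by Domar's iteration [14]. The function $H=\log^+(|\Phi|/5C_2\epsilon^2)$ is subharmonic. For large $j$ it is at most $t_0$ in $\Sigma$, because $|\Phi|\le Ce^{\kappa_*\delta t_0/3}$. In $\Sigma$, $\Omega'\ne0$ and ${\rm Re}\,\Omega\to-\infty$ as $|k|\to\infty$. So there is $C_3$ such that, for small $\eta$, the set $\{\varrho\le\eta\}$ fills at most a quarter of any disc of radius $C_3\eta$ in $\Sigma$.

By (18), $H>\lambda/2>0$ is possible only where $\varrho\le\eta_\lambda=\max(2\kappa_*\delta,e^{-\lambda/2})$. If $H\ge\lambda$ at a point, the mean value inequality therefore gives a point within distance $C_3\eta_\lambda$ where $H\ge2\lambda$. Fix $\lambda_0\ge1$ so large that these radii are small and $C_3\sum_{n\ge0}e^{-2^{n-1}\lambda_0}<\ell/2$. If $H\ge\lambda_0$ somewhere on $\kappa=\kappa_0$, then $O(\log t_0)$ steps lead to a point where $H>t_0$. The total displacement is at most $\ell/2+O(\delta\log t_0)<\ell$, so that point lies in $\Sigma$. This is impossible.

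Hence $H<\lambda_0$ on $\kappa=\kappa_0$. Together with (18) at large $|k|$, this gives $|\Phi|\le C_4\epsilon^2/(1+k^2)$ on that line. Fourier inversion yields
$$\epsilon=\sup_ye^{\kappa_0(y-Y_0)}|\phi(y,t_0)|\le\tfrac12C_4\epsilon^2 .$$
So (12) forces $\epsilon$ to exceed a positive constant that depends only on the equation, and (iv) is proved.

These results give the nonlinear instability diagram. Under the hypothesis of (ii), the infimum of the velocities $c$ for which $\sup_{x\ge ct}|\phi|\to0$ is exactly $c_*$, for every nonzero perturbation. For positive feedback, and for negative feedback with $|\xi|^{1/2}\Delta x\ge a_0$, the curves (5) therefore separate three regimes:

- For $|\chi'|<|\chi'_c|$, every perturbation dies out.
- For $|\chi'_c|<|\chi'|<|\chi'_a|$, every nonzero perturbation survives, but decays exponentially at each fixed point.
- For $|\chi'|>|\chi'_a|$, every nonzero perturbation reaches a finite amplitude arbitrarily far upstream.

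By (5), $\chi'_a/\chi'_c\sim2e^{\sqrt\gamma-1}/\sqrt\gamma$ for large $\gamma$. The convective window thus widens exponentially with the shift, and no large localised disturbance can close it.

We illustrate the results with the two models of [2], both with $\xi=-1$. The saturable feedback $f_2=\mu\phi/(1+\phi^2)$ satisfies (2) and the hypothesis of (iii). Its diagram is exact for all $\mu$ when $\Delta x\ge a_0$. At $\Delta x=1.92$, the shift simulated in [2], statement (iii) gives decay at each fixed point for $-14.4\le\mu<0$. Statement (iv) gives absolute instability below the linear threshold $\mu\simeq-15.2$. The convective and absolute behaviours observed there at $\mu=-14$ and $\mu=-18$ are thus established for all nonzero compactly supported data.

For the Ginzburg–Landau feedback $f_2=\mu\phi-\phi^3$ with $1<\mu\le3\sqrt3/2$, the interval $|\phi|\le\sqrt\mu$ is invariant. For data in this interval we may set $f_2=0$ outside it, and (2) holds. At $\Delta x=0.48$ the exact nonlinear threshold is $\mu\simeq1.058$, between the values $1.03$ and $1.09$ simulated in [2].

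In conclusion, for saturable shifted feedback one branch of the Lambert function determines the stability thresholds and the front velocity of the nonlinear equation, even where the front leaves a travelling pattern behind it. One bounded range of parameters remains open: negative feedback with $\gamma+c_*^2/4<\gamma_0$. There we have proved that the front is at least as fast as the linear one and, under the hypothesis of (iii), that the absolute threshold lies between $B_0e^{\sqrt\gamma}$ and $|\chi'_a|$. By the last part of (ii), closing this gap requires an estimate that is not uniform in the size of the perturbation.

---

[1] P. L. Ramazza, S. Ducci and F. T. Arecchi, Phys. Rev. Lett. **81**, 4128 (1998).

[2] F. Papoff and R. Zambrini, Phys. Rev. Lett. **94**, 243903 (2005).

[3] R. Zambrini and F. Papoff, Phys. Rev. E **73**, 016611 (2006); Eur. Phys. J. D **58**, 235 (2010).

[4] J. M. Chomaz, Phys. Rev. Lett. **69**, 1931 (1992); A. Couairon and J. M. Chomaz, Physica D **108**, 236 (1997).

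[5] W. van Saarloos, Phys. Rep. **386**, 29 (2003); M. Avery, M. Holzer and A. Scheel, arXiv:2512.07764.

[6] H. F. Weinberger, SIAM J. Math. Anal. **13**, 353 (1982); T. Yi and X. Zou, SIAM J. Math. Anal. **47**, 3005 (2015).

[7] P. Collet and J.-P. Eckmann, arXiv:nlin/0005024; U. Ebert, W. Spruijt and W. van Saarloos, Physica D **199**, 13 (2004).

[8] M. Avery and A. Scheel, arXiv:2012.06443; M. Avery, P. Carter and B. de Rijk, arXiv:2603.24851.

[9] V. M. Popov, Avtomat. i Telemekh. **22**, 961 (1961).

[10] P. Guidotti and S. Merino, arXiv:1909.08589.

[11] O. Gannot, arXiv:1910.10855.

[12] R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey and D. E. Knuth, Adv. Comput. Math. **5**, 329 (1996).

[13] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 1.3.

[14] Y. Domar, Ark. Mat. **3**, 429 (1957).
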